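\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers \numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Wi}{\widetilde}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dmc}{\dim_{mc}}
\newcommand{\at}[1]{\langle #1\rangle}
\DeclareMathOperator{\ccd}{ccd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Macroscopic dimension and the intersection form]{On macroscopic dimension of 4-manifolds and the intersection form of the universal covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
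We determine exactly when the inequality $\dmc\Wi M\le 3$ implies $\dmc\Wi M\le 2$ for a closed 4-manifold $M$ with non-spin universal covering. If the intersection form of $\Wi M$ is indefinite, the implication holds for every fundamental group. If the form is semidefinite, it holds only when $\pi_1(M)$ has coarse cohomological dimension at most two. The exception occurs for a residually finite group, so a theorem of Daher and Dranishnikov has to be corrected. For spin universal coverings with indefinite form we reduce the problem to a mod 2 obstruction.
\end{abstract}

\maketitle

\section{Introduction}

Macroscopic dimension was defined by M.~Gromov~\cite{G} in order to measure how thin the universal covering of a manifold with positive scalar curvature has to be.

\begin{defn}
For a metric space $X$ one writes $\dmc X\le k$ if $X$ admits a proper continuous map to a $k$-dimensional simplicial complex whose point preimages have uniformly bounded diameters. The least such $k$ is the \emph{macroscopic dimension} of $X$.
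\end{defn}

Gromov conjectured that $\dmc\Wi M\le n-2$ for closed $n$-manifolds $M$ with positive scalar curvature. A proof was recently announced in~\cite{OA}; we do not use it. Our subject is a second, purely topological, conjecture from~\cite{G}.

\medskip
{\bf Conjecture.} \emph{If $M$ is a closed $n$-manifold and $\dmc\Wi M<n$, then $\dmc\Wi M\le n-2$.}
\medskip

Bolotov verified it for $n=3$~\cite{B1} and found a spin counterexample for $n=4$~\cite{B2}. Bolotov and Dranishnikov~\cite{BD} proved it for $n\ge5$ when $\Wi M$ is not spin. For $n=4$ and non-spin $\Wi M$, Daher and Dranishnikov~\cite[Theorem 1.2]{DD} stated it under the assumption that $\pi_1(M)$ is residually finite, and they proposed a way to remove that assumption.

We show that residual finiteness plays no role. What decides the matter is the intersection form $\lambda(S,T)=S\cdot T$ on $H_2(\Wi M;\Z)$. We call $\lambda$ \emph{indefinite} if $S\cdot S$ takes both positive and negative values, and \emph{semidefinite} otherwise. By $\ccd\pi$ we denote the coarse cohomological dimension (see Definition~\ref{ccd}). If $\vcd\pi$ is finite, then $\ccd\pi\le2$ just means $\vcd\pi\le 2$.

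\begin{thm}[Main theorem]\label{main}
Let $M$ be a closed smooth 4-manifold with arbitrary fundamental group $\pi$ and with $\dmc\Wi M\le3$.
\begin{enumerate}
\item If $\lambda$ is indefinite and $\Wi M$ is not spin, then $\dmc\Wi M\le 2$.
\item If $\lambda$ is semidefinite, then $\dmc\Wi M\le2$ if and only if $\ccd\pi\le2$.
\item If $\lambda$ is indefinite and $\Wi M$ is spin, then $\dmc\Wi M\le2$ if and only if $0\in\Theta(M)$.
\end{enumerate}
\end{thm}

Here $\Theta(M)$ is a nonempty set of secondary obstructions in the coarse homology group $HX_3(\pi;\Z_2)$; see Definition~\ref{theta}. We do not compute its indeterminacy. In the non-spin case (1) and (2) give a complete answer: the Conjecture fails for $M$ precisely when $\dmc\Wi M\le 3$, $\lambda$ is semidefinite and $\ccd\pi>2$. This does happen.

\begin{thm}\label{example}
There is a closed oriented smooth 4-manifold $M_0$ with torsion free, residually finite fundamental group such that for every $k\ge1$ the universal covering of $M_0\#k\overline{\C P^2}$ is not spin and has macroscopic dimension $3$. The universal covering of $M_0\#\C P^2$ has macroscopic dimension at most $2$.
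\end{thm}

Thus Theorem 1.2 of~\cite{DD} is false as stated, and the theorem of~\cite{BD} does not extend to dimension four. The proof in~\cite[Theorem 3.3]{DD} asserts that 2-surgeries on a 5-dimensional bordism $W$ make $\pi_2(W)\to\pi_2(BSO)$ an isomorphism. This need not be possible, because the belt sphere of such a surgery is again a 2-sphere. The case needed for the application to scalar curvature in~\cite{DD} does survive, in a stronger form.

\begin{cor}\label{abelian}
Let $M$ be a closed smooth 4-manifold with $\dmc\Wi M\le3$ whose fundamental group is virtually $\Z^n$. If $\Wi M$ is not spin, or if $n\ne3$, then $\dmc\Wi M\le2$.
\end{cor}

We use no surgery. The last obstruction to pushing $\Wi M$ into its 2-skeleton is a family of symmetric tensors. A class of odd square cancels their diagonals mod 2; this is the idea of~\cite{BD,DD}. In dimension four Whitehead products remain, and we cancel them one at a time against translates of a hyperbolic plane in $H_2(\Wi M)$. For non-amenable groups there are enough translates by a Ponzi scheme argument as in~\cite{BW}. For amenable groups we first make the obstruction sparse, using the tilings of~\cite{DHZ}. Relations between secondary obstructions and the form on $\pi_2$ are familiar from the stable classification of 4-manifolds~\cite{KPT}.

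The manifold $M_0$ is a Kummer construction over a Davis complex with links $\R P^2$. Coxeter groups with this nerve were considered by Bestvina and Mess~\cite{BM}. Davis complexes were applied to macroscopic dimension by Marcinkowski~\cite{Mc}, and to the intersection form on $\pi_2$ by Pamuk~\cite{Pa}.

\section{Preliminaries}

Throughout, $M$ is a closed connected smooth 4-manifold with a fixed triangulation and Riemannian metric. Both are lifted to $X=\Wi M$. The conditions in Theorem~\ref{main} depend only on $X$, so we may assume that $M$ is oriented. The theorem is trivial for finite $\pi=\pi_1(M)$, so we assume that $\pi$ is infinite. We put
$$K=X^{(2)},\qquad C_2=C_2(X;\Z),\qquad A=\pi_2(K)=H_2(K)\subset C_2.$$
The letters $e,e'$ denote 2-simplices, each with a chosen orientation. The 4-simplices are oriented by $X$. For a simplex $\sigma$, let $N_r(\sigma)$ be the union of the simplices at distance at most $r$ from $\sigma$.

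\subsection{The group $\pi_3(K)$}
Let $x_e\in H^2_c(K)$ be the class of the cochain dual to $e$. For $t\in\pi_3(K)$ let $t(e,e')$ be the value of $x_e\smile x_{e'}$ on the 4-cell of $K\cup_tD^4$. Since $K$ is homotopy equivalent to a wedge of 2-spheres, these numbers identify $\pi_3(K)$ with the group $\Gamma$ of symmetric tensors in $A\otimes A\subset C_2\otimes C_2$~\cite{Wh}. A map $\rho:K\to K$ acts on $\Gamma$ as $\rho_*\otimes\rho_*$. The Whitehead product of $a,b\in A$ is, up to sign, the \emph{bracket}
$$[a,b]=a\otimes b+b\otimes a.$$

A chain or a tensor is \emph{supported} in a finite subcomplex $N$ if it involves only simplices of $N$. The cycles supported in $N$ form a direct summand $A(N)$ of $C_2$. The tensors of $\Gamma$ supported in $N$ are the symmetric tensors in $A(N)\otimes A(N)$. We set $\diag t=\sum_e t(e,e)e \bmod 2$ and call $t$ \emph{even} if $\diag t=0$. Brackets are even, and $\diag(a\otimes a)=a\bmod 2$.

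\begin{lemma}\label{even}
Let $t\in\Gamma$ be supported in $N$, and let $A(N)$ have rank $n$. Then $t-a\otimes a$ is even for some $a\in A(N)$. If $t$ is even, it is a sum of $n$ brackets of elements of $A(N)$.
\end{lemma}
\begin{proof}
Write $t=\sum t_{ij}a_i\otimes a_j$ in a basis of $A(N)$ and take $a=\sum t_{ii}a_i$. The $a_i$ are independent in $C_2\otimes\Z_2$. So if $t$ is even, then all $t_{ii}$ are even, and $t=\sum_i[a_i,\frac12t_{ii}a_i+\sum_{j>i}t_{ij}a_j]$.
\end{proof}

\subsection{Bounded obstruction theory}
A map from a subcomplex of $X$ to $K$ is \emph{bounded} if it is continuous and moves points a uniformly bounded distance. A family of objects, each attached to a simplex, lies \emph{near} these simplices if for a single $r$ every object attached to $\sigma$ is supported in $N_r(\sigma)$. We fix a 4-simplex $\sigma_0$ and let $g\in\pi$ stand for $g\sigma_0$ in such expressions. A cochain $y$ on $X$ with values in $A$ or $\Gamma$ is \emph{controlled} if $y(\sigma)$ lies near $\sigma$.

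\begin{lemma}\label{uniform}
For every $r$ there is $r'$ such that for all simplices $\sigma$:
\begin{enumerate}
\item a map $S^i\to K\cap N_r(\sigma)$, $1\le i\le3$, which is null-homotopic in $K$ is null-homotopic in $K\cap N_{r'}(\sigma)$;
\item an element of $A$ or $\Gamma$ supported in $N_r(\sigma)$ is represented by a sphere in $K\cap N_{r'}(\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are finitely many orbits of simplices, so we may fix $\sigma$. The inclusion $K\cap N_r(\sigma)\to K$ factors through a finite simply connected complex $Y$, obtained by attaching discs. The kernel of $\pi_i(Y)\to\pi_i(K)$ is finitely generated, so it dies in a finite subcomplex of $K$. This proves (1). For (2), represent generators of the finitely generated group in question.
\end{proof}

Hence the usual obstruction theory works with bounds. Let $k\in\{2,3\}$ and let $f:X^{(k)}\to K$ be bounded.
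\begin{itemize}
\item[(O1)] The obstruction cocycle of $f$ is controlled. If it vanishes, then $f$ has a bounded extension to $X^{(k+1)}$.
\item[(O2)] Given a controlled $y\in C^k(X;\pi_k(K))$, one can alter $f$ inside the $k$-simplices in the support of $y$ to get a bounded map with difference cochain $y$. The obstruction changes by $\delta y$. For $k=2$ the image of $z\in A$ changes by $y(z)$.
\end{itemize}
For controlled $\Gamma$-valued 4-cochains we write $c\sim c'$ if $c-c'$ is the coboundary of a controlled cochain. Let $t\at\sigma$ be the cochain with value $t$ on $\sigma$ and $0$ elsewhere. Joining 4-simplices by paths of bounded length in the dual 1-skeleton gives the following rule.
\begin{itemize}
\item[(O3)] If the family $(\sigma_i)$ is locally finite, and $t_i$ and $\sigma'_i$ lie near $\sigma_i$, then $\sum t_i\at{\sigma_i}\sim\sum t_i\at{\sigma'_i}$.
\end{itemize}

\begin{lemma}\label{self}
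The endomorphisms of $A$ induced by bounded maps $K\to K$ are exactly those of the form $z\mapsto z-h(z)$ with $h\in C^2(X;A)$ controlled.
\end{lemma}
\begin{proof}
Given $h$, alter the identity map by $-h$. Conversely, by Lemma~\ref{uniform} and homotopy extension, a bounded map is homotopic to a bounded map which is the identity on $X^{(1)}$. Its difference cochain with the identity is controlled.
\end{proof}

\subsection{Macroscopic dimension and bounded maps}
We call a bounded map $X^{(3)}\to K$ \emph{admissible}. The next proposition is a version of results of~\cite{Dr,BD}; compare~\cite[2.3--2.5]{DD}.

\begin{prop}\label{maps}
{\rm(1)} $\dmc X\le2$ if and only if there is a bounded map $X\to K$.

{\rm(2)} If $\dmc X\le3$, then there is an admissible map.
\end{prop}
\begin{proof}
A bounded map is proper and has uniformly bounded point preimages. Conversely, let $q:X\to Y$ be a map with these two properties, where $\dim Y\le3$. Since $q$ is closed, after subdividing $Y$ we may assume that the preimages of the stars of vertices are uniformly bounded. We may also assume that no proper subcomplex of $Y$ contains $q(X)$. Send each vertex $v\in Y$ to a vertex $j(v)\in X$ nearest to the preimage of its star. Adjacent vertices have uniformly close images. By Lemma~\ref{uniform}, $j$ extends to a map $j:Y^{(2)}\to K$ with uniformly bounded images of simplices. If $\dim Y\le2$, then $jq$ is bounded, which proves (1).

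For (2), replace $q$ by a cellular approximation which sends each simplex $\sigma$ into the smallest subcomplex containing $q(\sigma)$. Then $jq|_K$ is bounded, and its obstruction cocycle is
$$\sum_\tau q^\#(\tau^*)\otimes j_*[\partial\tau],$$
where $\tau$ runs over the 3-simplices of $Y$. Each $q^\#(\tau^*)$ is a cocycle supported near $j(\partial\tau)$. Only finitely many of them are nonzero on a given simplex. We have $H^3_c(X)\cong H_1(X)=0$, and the cocycles supported in a given $N_r(\sigma)$ form a finitely generated group. Hence $q^\#(\tau^*)=\delta b_\tau$ with $b_\tau$ supported near $j(\partial\tau)$, where we take $b_\tau=0$ if $q^\#(\tau^*)=0$. The cochain $\sum b_\tau\otimes j_*[\partial\tau]$ is controlled, and (O2) and (O1) finish the proof.
\end{proof}

\subsection{Coarse cohomological dimension}
This notion is due to Margolis~\cite{Ma}. We need it only in the following form.

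\begin{defn}\label{ccd}
We write $\ccd\pi\le2$ if there is a controlled cochain $h\in C^2(X;A)$ with $h(z)=z$ for all $z\in A$, and $\ccd\pi>2$ otherwise.
\end{defn}

By Lemma~\ref{self}, $\ccd\pi\le2$ means that some bounded map $K\to K$ is zero on $\pi_2$. This depends only on $\pi$, since any two finite 2-complexes with group $\pi$ map to each other by maps inducing the identity of $\pi$. The next statement is a special case of~\cite[Theorem C]{Ma}. We include a proof for our definition.

\begin{prop}\label{vcd}
If $\vcd\pi<\infty$, then $\ccd\pi\le2$ if and only if $\vcd\pi\le2$.
\end{prop}
\begin{proof}
Passing to a finite covering, we assume $\cd\pi<\infty$. If $\cd\pi\le2$, then $C_2/A$ is projective. So there is an equivariant retraction $C_2\to A$, and it is controlled.

Conversely, let $h$ be a controlled retraction. Extend the chain complex of $K$ to a free resolution $L_*$ of $\Z$ with $L_2=C_2$. Call an additive map $D$ of $\Z\pi$-modules \emph{tame} if for each $x$ there is a finitely generated abelian subgroup $E$ with $D(gx)\in gE$ for all $g\in\pi$. Equivariant maps and $h$ are tame, and so are sums and composites of tame maps. A tame map from a free module to the cycles of $L_i$, $i\ge 2$, lifts to a tame map to $L_{i+1}$: for each basis element $x$, lift generators of the group of cycles in $E$. By induction we get tame maps $D_i:L_i\to L_{i+1}$ with
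$$\partial D_2=h,\qquad \partial D_i+D_{i-1}\partial=1\quad(i\ge3).$$
Equivariant maps from $L_i$ to a free module $\Z\pi\otimes W$ correspond to additive maps $\phi:L_i\to W$ such that, for each $x$, $\phi(gx)=0$ for almost all $g$. Precomposition with a tame map preserves this property. So every cocycle $\phi$ of degree $i\ge3$ is the coboundary of $\phi D_{i-1}$. Thus $H^i(\pi;-)$ vanishes on free modules for $i\ge3$, and $\cd\pi\le2$ by~\cite[VIII.2.3]{Br}.
\end{proof}

\subsection{Coarse homology}
Let $\mathcal R_d$ be the Rips complex of scale $d$ on the vertex set of $X$. It contains $X$ for large $d$. The coarse homology of $\pi$ is the direct limit of locally finite homology groups
$$HX_k(\pi;\Z_2)=\varinjlim_d H^{lf}_k(\mathcal R_d;\Z_2).$$
If $B\pi$ is a finite complex, this group is $H_k^{lf}(E\pi;\Z_2)$; see~\cite{Ro}.

\subsection{Tilings}
We give $\pi$ a left invariant word metric.

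\begin{lemma}\label{tiles}
Let $F\subset\pi$ be a finite symmetric set containing $1$, let $G\subset\pi$ satisfy $GF=\pi$, and let $k\ge1$. There is a partition of $\pi$ into tiles of uniformly bounded diameter with the following property. If $B$ is the set of $g\in\pi$ for which $gF$ is not contained in a tile, then there is an injection $\beta:B\times\{1,\dots,k\}\to G$ with $d(\beta(g,i),g)$ uniformly bounded.
\end{lemma}
\begin{proof}
Since $GF=\pi$, every finite $D\subset\pi$ satisfies $|DF\cap G|\ge|D|/|F|$.

Suppose that $\pi$ is not amenable. By F\o lner's criterion there is a finite $F_1$ with $|DF_1|\ge k|F||D|$ for all finite $D$. Then $|DF_1F\cap G|\ge k|D|$. Hall's marriage theorem gives an injection $\beta$ defined on all of $\pi\times\{1,\dots,k\}$ with $\beta(g,i)\in gF_1F$. We take points as tiles.

Suppose that $\pi$ is amenable. By~\cite[Theorem 4.3]{DHZ}, for every $\epsilon>0$ the group $\pi$ is partitioned into left translates of finitely many finite sets, with $|DF\setminus D|\le\epsilon|D|$ for each tile $D$. Then $|B\cap D|\le\epsilon|F||D|$. Since $(D\setminus B)F\subset D$, we also have
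$$|G\cap D|\ge|D\setminus B|/|F|\ge(1-\epsilon|F|)\,|D|/|F|.$$
For small $\epsilon$ this gives $|G\cap D|\ge k|B\cap D|$, and we define $\beta$ tile by tile.
\end{proof}

\section{Proof of Main theorem}

For an admissible map $f$ we denote its obstruction cocycle by $c_f\in C^4(X;\Gamma)$. By (O1), (O2) and Proposition~\ref{maps}, $\dmc X\le2$ if and only if $c_f\sim0$ for some admissible $f$. We have the homomorphism $f_*:H_2(X)=H_2(X^{(3)})\to A$, which depends only on $f|_K$. Let $U_e\in H_2(X)$ be Poincar\'e dual to $f^*x_e\in H^2_c(X^{(3)})=H^2_c(X)$.

\begin{lemma}\label{gram}
For all $S\in H_2(X)$ and all $e,e'$,
$$f_*S=\sum_e(U_e\cdot S)\,e,\qquad\qquad\sum_\sigma c_f(\sigma)(e,e')=U_e\cdot U_{e'}.$$
\end{lemma}
\begin{proof}
The first formula restates the definition of $U_e$. For the second, attach to $K$ a 4-cell along $f|_{\partial\sigma}$ for each 4-simplex $\sigma$. We get a locally finite complex $Y$ without 3-cells, and a proper extension $\bar f:X\to Y$ which is the characteristic map on each $\sigma$. The class $x_e\smile x_{e'}\in H^4_c(Y)$ takes the value $c_f(\sigma)(e,e')$ on the cell of $\sigma$. So both sides are equal to the value of $\bar f^*(x_e\smile x_{e'})$ on $[X]$.
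\end{proof}

Let $S_1,\dots,S_l\in H_2(X)$ be dual to finitely supported cocycles $s_1,\dots,s_l$. Let $V$ be a finite subcomplex containing $\sigma_0$ and all 4-simplices with a face in the support of some $s_i$. A \emph{net} for these classes is a maximal set $G\subset\pi$ for which the translates $gV$, $g\in G$, are disjoint. By maximality $GF=\pi$ for some finite $F$. Note that $gS_i\cdot g'S_j=0$ for distinct $g,g'\in G$.

\begin{lemma}\label{modify}
Let $f$ be admissible, and for $g\in G$ let $a_{g,1},\dots,a_{g,l}\in A$ lie near $g$. Then there is an admissible $f'$ with
$$f'_*S=f_*S+\sum_{g,i}(gS_i\cdot S)\,a_{g,i}\qquad\text{and}\qquad c_{f'}\sim c_f+\sum_{g\in G}t_g\at g,$$
where
$$t_g=\sum_i[f_*(gS_i),a_{g,i}]+\sum_{i,j}(S_i\cdot S_j)\,a_{g,i}\otimes a_{g,j}.$$
\end{lemma}
\begin{proof}
Alter $f|_K$ by the controlled cocycle $y=\sum gs_i\otimes a_{g,i}$. The result extends to an admissible map $f'$ which agrees with $f$ on all simplices having no face in the support of $y$. The formula for $f'_*$ follows, and $c_{f'}-c_f$ is supported in the union of the $gV$. By (O3), it remains to show that its values on $gV$ add up to $t_g$.

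Consider the admissible map equal to $f'$ on $gV$ and to $f$ elsewhere. For this map the class $U_e$ is replaced by $U'_e=U_e+\sum_ia_{g,i}(e)\,gS_i$. By Lemma~\ref{gram}, the $(e,e')$ entry of the sum in question is
$$U'_e\cdot U'_{e'}-U_e\cdot U_{e'}=t_g(e,e').\qedhere$$
\end{proof}

The form $\lambda$ need not be unimodular, so the next lemma is not automatic.

\begin{lemma}\label{plane}
Suppose that $\lambda$ is indefinite and that an admissible map $f$ exists. Then there are $S,T\in H_2(X)$ with $S\cdot S=T\cdot T=0$ and $S\cdot T=1$.
\end{lemma}
\begin{proof}
Let $d\ge1$ be the greatest common divisor of the values of $\lambda$. We first show that $d=1$. By Lemma~\ref{gram}, the image of $f_*$ lies in $A\cap dC_2=dA$. By Lemma~\ref{self} applied to $f|_K$, there is a controlled $h$ with $z-h(z)\in dA$ for all $z\in A$. Fix $S\in H_2(X)$ and define an integer cochain by
$$\phi(e)=\frac{S\cdot h(e)}{d},$$
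where cycles stand for their classes in $H_2(X)$. It has finite support because $h$ is controlled. For $z\in A$ we have
$$\phi(z)\equiv\frac{S\cdot z}{d}\pmod d.$$
In particular $\phi$ is a cocycle mod $d$. Since $H^2_c(X;\Z_d)\cong H_2(X;\Z_d)=H_2(X)\otimes\Z_d$, there is $S'\in H_2(X)$ with $\phi(z)\equiv S'\cdot z\equiv0\pmod d$ for all $z\in A$. Hence $d^2$ divides every value of $\lambda$, and $d=1$.

As $\pi$ is infinite, any finite set of classes can be translated so as to become orthogonal to any other finite set of classes. So the values of $\lambda$ are closed under addition, and there are $S_0,T_0$ with $S_0\cdot T_0=1$. For the same reason the squares $S\cdot S$ are closed under addition. They take both signs, so they form a subgroup of $\Z$. Choose $S_1,T_1$ with $S_1\cdot S_1=-S_0\cdot S_0$ and $T_1\cdot T_1=-T_0\cdot T_0$. Translate them so that they are orthogonal to each other and to $S_0,T_0$. Then $S=S_0+S_1$ and $T=T_0+T_1$ are as required.
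\end{proof}

We call a $\Gamma$-valued cochain \emph{even} if all its values are even.

\begin{prop}\label{key}
Suppose that $\lambda$ is indefinite and that $c_f\sim c$ for some admissible $f$ and some even controlled cochain $c$. Then $\dmc X\le2$.
\end{prop}
\begin{proof}
Take $S_1=S$ and $S_2=T$ from Lemma~\ref{plane}, and let $G$ be a net for them.

\smallskip
\emph{Step 1: clearing the hyperbolic planes.} Apply Lemma~\ref{modify} with $a_{g,1}=-f_*(gT)$ and $a_{g,2}=-f_*(gS)$. The new map sends $gS$ and $gT$ to zero for all $g\in G$. Each $t_g$ is a sum of brackets, so it is even. After an alteration on 3-simplices by (O2), we may therefore assume that $c_f$ itself is even and that
\begin{equation}\label{clear}
f_*(gS)=f_*(gT)=0\qquad(g\in G).
\end{equation}
The ranks of the groups $A(N_r(\sigma))$ are bounded for fixed $r$. So by Lemma~\ref{even} there are $r$ and $n$ such that for all $\sigma$
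$$c_f(\sigma)=\sum_{i=1}^n[a_{\sigma,i},b_{\sigma,i}],\qquad a_{\sigma,i},\,b_{\sigma,i}\in A(N_r(\sigma)).$$

\smallskip
\emph{Step 2: making the obstruction sparse.} Choose an equivariant map $p$ from the set of simplices of $X$ to $\pi$. Choose a finite symmetric set $F\ni1$ such that $GF=\pi$ and $p(e)\in p(\sigma)F$ whenever $e\subset N_r(\sigma)$. Let $m$ be the number of 4-simplices of $M$, and apply Lemma~\ref{tiles} with $k=mn$.

For a tile $D$ let $C_D\subset C_2$ be spanned by the $e$ with $p(e)\in D$. Then $C_2=\bigoplus C_D$, and $A\cap C_D$ is a direct summand of $C_D$. Choose retractions $C_D\to A\cap C_D$. Together they form a controlled cochain $h$. By Lemma~\ref{self} there is a bounded map $\rho:K\to K$ with $\rho_*=1-h$ on $A$. Thus $\rho_*$ vanishes on each $A\cap C_D$.

The map $\rho f$ is admissible and satisfies \eqref{clear}, and
$$c_{\rho f}(\sigma)=\sum_{i=1}^n[\rho_*a_{\sigma,i},\rho_*b_{\sigma,i}].$$
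If $p(\sigma)\notin B$, then $A(N_r(\sigma))$ lies in a single $C_D$, and so $c_{\rho f}(\sigma)=0$.

\smallskip
\emph{Step 3: cancellation.} The injection $\beta$ assigns to the pairs $(\sigma,i)$ with $p(\sigma)\in B$ and $1\le i\le n$ distinct elements $g(\sigma,i)\in G$ lying near $\sigma$. Apply Lemma~\ref{modify} to $\rho f$ with
$$a_{g,1}=-\rho_*a_{\sigma,i},\qquad a_{g,2}=\rho_*b_{\sigma,i}\qquad\text{for }g=g(\sigma,i),$$
and with $a_{g,1}=a_{g,2}=0$ for all other $g$. By \eqref{clear} we get $t_{g(\sigma,i)}=-[\rho_*a_{\sigma,i},\rho_*b_{\sigma,i}]$. So by (O3) the resulting map $f'$ has $c_{f'}\sim0$.
\end{proof}

\begin{lemma}\label{low}
If $\ccd\pi\le2$, then $\dmc X\le2$.
\end{lemma}
\begin{proof}
Let $\rho:K\to K$ be bounded with $\rho_*=0$. By (O1) it extends to an admissible map $f$, and $c_{\rho f}=(\rho_*\otimes\rho_*)c_f=0$.
\end{proof}

Suppose now that $X$ is spin, so that all squares $S\cdot S$ are even. Let $f$ be admissible. By Lemma~\ref{even}, $\diag c_f(\sigma)$ is a mod 2 cycle near $\sigma$. Coning gives mod 2 chains $y_\sigma$ in some $\mathcal R_d$, lying near $\sigma$, with $\partial y_\sigma=\diag c_f(\sigma)$. By Lemma~\ref{gram},
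$$\partial\sum_\sigma y_\sigma=\sum_e(U_e\cdot U_e)\,e=0\pmod2.$$
Two choices of $y_\sigma$ differ by the boundary of a chain near $\sigma$ in a larger Rips complex. Hence the following class depends only on $f$.

\begin{defn}\label{theta}
Let $\theta(f)\in HX_3(\pi;\Z_2)$ be the class of $\sum y_\sigma$. We denote by $\Theta(M)$ the set of the classes $\theta(f)$ of all admissible maps $f$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{maps} there is an admissible map $f$.

(1) Since $X$ is simply connected and not spin, there is $S_1\in H_2(X)$ with $S_1\cdot S_1$ odd. Let $G$ be a net for $S_1$. By (O3), $c_f\sim\sum_{g\in G}w_g\at g$ with $w_g$ near $g$. By Lemma~\ref{even} there are $a_g\in A$ near $g$ for which $w_g-a_g\otimes a_g$ is even. Lemma~\ref{modify} gives an admissible $f'$ with
$$c_{f'}\sim\sum_{g\in G}\bigl(w_g+(S_1\cdot S_1)\,a_g\otimes a_g+[f_*(gS_1),a_g]\bigr)\at g.$$
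The right side is even, so Proposition~\ref{key} applies.

(2) One direction is Lemma~\ref{low}. Conversely, if $\dmc X\le2$, we can choose $f$ with $c_f=0$. By Lemma~\ref{gram}, $U_e\cdot U_e=0$ for every $e$. Since $\lambda$ is semidefinite, the Cauchy--Schwarz inequality gives $U_e\cdot S=0$ for all $S$. Hence $f_*=0$. So the bounded map $f|_K:K\to K$ is zero on $\pi_2$, that is, $\ccd\pi\le2$.

(3) If $\dmc X\le2$, then $c_f=0$ for some $f$, and $\theta(f)=0$. Conversely, let $\theta(f)=0$. Then $\sum y_\sigma=\partial w$ for a locally finite chain $w$ in some $\mathcal R_d$. Write $w=\sum w_\sigma$ with $w_\sigma$ near $\sigma$. Replacing $y_\sigma$ by $y_\sigma+\partial w_\sigma$, we may assume that $\sum y_\sigma=0$.

By Lemma~\ref{uniform} there is a cellular retraction $j:\mathcal R_d^{(2)}\to K$ with uniformly bounded images of simplices. For each oriented 3-simplex $\tau$ of $\mathcal R_d$ put $a_\tau=j_*[\partial\tau]\in A$, and choose a 4-simplex $\sigma_\tau$ of $X$ near $\tau$. Applying $j$ to $\partial y_\sigma=\diag c_f(\sigma)$ shows that
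$$c_f(\sigma)-\sum_{\tau\in y_\sigma}a_\tau\otimes a_\tau$$
is even. Move each term $a_\tau\otimes a_\tau$ from $\sigma$ to $\sigma_\tau$ by (O3). Every $\tau$ occurs in an even number of the chains $y_\sigma$, and $2a_\tau\otimes a_\tau$ is even. So $c_f$ is equivalent to an even cochain, and Proposition~\ref{key} applies.
\end{proof}

\section{The example}

Let $\Lambda$ be a flag triangulation of $\R P^2$ with vertices $1,\dots,m$. Let $P$ be the union of the vertices of the cube $[-1,1]^m$ and of those faces whose set of coordinate directions is a simplex of $\Lambda$. This is a finite connected 3-dimensional cube complex, and the link of each vertex is $\Lambda$. It is aspherical, and $\pi=\pi_1(P)$ has finite index in the right-angled Coxeter group with nerve $\Lambda$; see~\cite[Chapter 1]{Da}. So $\pi$ is torsion free and linear, hence residually finite. Each square of $P$ lies in exactly two 3-cubes. Therefore $H_3(P;\Z_2)\ne0$ and $\cd\pi=3$. By Proposition~\ref{vcd},
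\begin{equation}\label{big}
\ccd\pi>2.
\end{equation}

Remove from $P$ small open cones around the vertices. What is left is a connected non-orientable 3-manifold $P_0$ whose boundary components are projective planes. Give it a smooth structure, take its orientation covering, and cap off the boundary spheres by balls. We get a closed oriented 3-manifold $Q$ with an orientation reversing involution $\nu$, equal to $-1$ on each ball, and $Q/\nu=P$.

The involution $\iota(x,z)=(\nu x,\bar z)$ of $Q\times S^1$ preserves the orientation and has isolated fixed points. Each singular point of $(Q\times S^1)/\iota$ has an oriented neighborhood $D^4/\pm1$. Replace it by the disc bundle over $S^2$ with Euler number $-2$, as in the resolution of $\C^2/\pm1$. The result is a closed oriented smooth 4-manifold $M_0$. Collapsing the zero sections and projecting to $Q/\nu$ gives a map $u:M_0\to P$.

\begin{lemma}\label{pi1}
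The map $u$ induces an isomorphism of fundamental groups.
\end{lemma}
\begin{proof}
Over $P_0$ the map $u$ is a circle bundle. Over the closed cone at a vertex $v$ lies the resolution $Y_v$ of $(D^3\times S^1)/\iota$. This quotient deformation retracts to an arc. Replacing a cone by a simply connected space with the same boundary does not change $\pi_1$, so $Y_v$ is simply connected. By van Kampen's theorem, $\pi_1(M_0)$ is the quotient of $\pi_1(u^{-1}P_0)$ by the normal closure of the groups $\pi_1(\partial Y_v)$. Each of them contains the class of the fiber and maps onto $\pi_1$ of the corresponding component of $\partial P_0$. So the quotient is $\pi_1(P)$.
\end{proof}

\begin{lemma}\label{negative}
The intersection form of $\Wi M_0$ is negative semidefinite.
\end{lemma}
\begin{proof}
Let $\hat Q$ be the covering of $Q$ pulled back from $\Wi P\to P$. It carries an involution, still denoted $\nu$, with quotient $\Wi P$. By Lemma~\ref{pi1}, $\Wi M_0$ is the resolution of $(\hat Q\times S^1)/\iota$. Let $X_0\subset\Wi M_0$ be the complement of the disc bundles. Since $H_1(\R P^3;\Q)=0$, the space $H_2(\Wi M_0;\Q)$ is spanned by $H_2(X_0;\Q)$ and the zero sections. The zero sections have square $-2$, and they are disjoint from each other and from $X_0$. So it suffices to show that $\alpha\cdot\alpha=0$ for $\alpha\in H_2(X_0;\Q)$.

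The transfer of $\alpha$ is an $\iota$-invariant class $\alpha'\in H_2(\hat Q\times S^1;\Q)$ with $\alpha'\cdot\alpha'=2\,\alpha\cdot\alpha$. Its K\"unneth component in $H_2(\hat Q;\Q)$ is $\nu$-invariant. The invariant part of that space is $H_2(\Wi P;\Q)=0$. Hence $\alpha'$ is a combination of tori $\ell\times S^1$, where the $\ell$ are loops in $\hat Q$. Loops in a 3-manifold can be pushed off each other and off themselves, so $\alpha'\cdot\alpha'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Let $M=M_0\#k\overline{\C P^2}$. It has a map to the 3-complex $P$ inducing an isomorphism on $\pi_1$, and a lift of this map shows that $\dmc\Wi M\le3$. The form of $\Wi M$ is the orthogonal sum of the form of $\Wi M_0$ and infinitely many copies of $(-1)$. So $\Wi M$ is not spin, and its form is semidefinite by Lemma~\ref{negative}. By \eqref{big} and Theorem~\ref{main}(2), $\dmc\Wi M=3$.

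The manifold $M_0\#\C P^2$ maps to $P$ in the same way. Its universal covering contains classes of squares $1$ and $-2$, so Theorem~\ref{main}(1) applies.
\end{proof}

\section{Corollaries}

The universal covering of $M_0\#\overline{\C P^2}\#(S^2\times S^2)$ has macroscopic dimension at most 2 by Theorem~\ref{main}(1). So stabilization can lower the macroscopic dimension from 3 to 2. This cannot happen in the indefinite case, spin or not.

\begin{cor}
Let $M'=M\#(S^2\times S^2)$. If the form of $\Wi M$ is indefinite, then $\dmc\Wi M\le2$ if and only if $\dmc\Wi{M'}\le2$.
\end{cor}
\begin{proof}
Form the connected sum inside a 4-simplex. The collapse $\Wi{M'}\to X$ is a proper quasi-isometry, which gives one direction. Conversely, let $\dmc\Wi{M'}\le2$. Proposition~\ref{maps}, followed by the collapse and cellular approximation, gives a map $\Wi{M'}\to K$ whose restriction $f$ to $X^{(3)}$ is admissible. Each $f|_{\partial\sigma}$ extends over a ball or over a punctured $S^2\times S^2$. So $c_f(\sigma)$ is zero or a Whitehead product, and Proposition~\ref{key} applies.
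\end{proof}

Indefiniteness can often be read off from numerical invariants. For $L^2$-Betti numbers we refer to~\cite{Lk}.

\begin{prop}\label{L2}
Let $M$ be oriented with $\pi$ infinite. If
$$\chi(M)-|\sign M|>2\bigl(b_2^{(2)}(\pi)-b_1^{(2)}(\pi)\bigr),$$
then $\lambda$ is indefinite. For amenable $\pi$ it suffices that $\chi(M)>|\sign M|$.
\end{prop}
\begin{proof}
Let $\mathcal H=\mathcal H^+\oplus\mathcal H^-$ be the decomposition of the space of $L^2$ harmonic 2-forms on $X$ into self-dual and anti-self-dual parts. By Atiyah's $L^2$-index theorem~\cite{At}, the von Neumann dimensions are
$$\dim\mathcal H^\pm=\tfrac12(\chi(M)\pm\sign M)+b_1^{(2)}(\pi)>b_2^{(2)}(\pi).$$
Let $W\subset\mathcal H$ be the closure of the image of $H_2(X;\R)\cong H^2_c(X;\R)$. The Hopf exact sequence
$$\mathcal N\pi\otimes_{\Z\pi}H_2(X)\to H_2(M;\mathcal N\pi)\to H_2(\pi;\mathcal N\pi)\to0,$$
with coefficients in the group von Neumann algebra, shows that $W$ has codimension $b_2^{(2)}(\pi)$. So $W$ meets both $\mathcal H^+$ and $\mathcal H^-$ nontrivially. By density, $\lambda$ takes both signs. Finally, the $L^2$-Betti numbers of an infinite amenable group vanish.
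\end{proof}

\begin{proof}[Proof of Corollary~\ref{abelian}]
We may assume that $M$ is oriented and $\pi=\Z^n$. For $n\le2$ use Proposition~\ref{vcd} and Lemma~\ref{low}. Let $n\ge3$. Note that $HX_3(\Z^n;\Z_2)=H_3^{lf}(\R^n;\Z_2)=0$ for $n\ne3$. So by Theorem~\ref{main}(1),(3) and Proposition~\ref{L2}, it suffices to prove that $\chi(M)>|\sign M|$. Let $u:M\to T^n$ be a classifying map.

Suppose that $u_*[M]=0$. Then $H^2(T^n;\R)$ embeds in $H^2(M;\R)$ as an isotropic subspace. Hence $b_2^\pm(M)\ge\binom n2$, and
$$\chi(M)-|\sign M|=2-2n+2\min b_2^\pm(M)\ge(n-1)(n-2)>0.$$

Suppose that $u_*[M]\ne0$. If $n=4$, the lift $X\to\R^4$ has nonzero degree, and then $\dmc X=4$ by~\cite{Dr} (see~\cite[Theorem 2.3]{DD}). So $n\ge5$. Orient $M$ so that $\sign M\ge0$, and assume that $\chi(M)\le\sign M$. Let $\hat T$ be the torus of unitary characters of $\pi$. For $1\ne\xi\in\hat T$ the groups $H^i(M;\C_\xi)$ vanish for $i\le1$, as they do for $T^n$. By duality they vanish for $i\ge3$. So $H^2(M;\C_\xi)$ has dimension $\chi(M)$ and signature $\sign M$, and it is therefore positive definite. It follows that the families of twisted signature operators and of twisted Euler characteristic operators have the same index bundle away from $\xi=1$, namely $H^2(M;\C_\xi)$.

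We compare Chern characters by the index theorem for families, as in Lusztig~\cite{Lu}. For the Euler family the Chern character is the constant $\chi(M)$. For the signature family its component in $H^4(\hat T;\Q)$ is a nonzero multiple of $\int_M(\sum x_i\otimes y_i)^4$, where $x_i$ and $y_i$ are dual bases of $H^1(M)$ and $H^1(\hat T)$. This class is nonzero because $u_*[M]\ne0$. Since $n\ge5$, it stays nonzero on the complement of a small ball around $1\in\hat T$. This is a contradiction.
\end{proof}

\bigskip
\noindent\textbf{Question:} Is there a closed smooth 4-manifold with amenable fundamental group whose universal covering is not spin and has macroscopic dimension 3?

\medskip
\noindent\textbf{Remark:} By Theorem~\ref{main} and Proposition~\ref{L2}, an oriented example would have $\chi(M)=|\sign M|$. By Corollary~\ref{abelian}, its fundamental group could not be virtually abelian.

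\end{document}
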